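\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\td}{\tilde\delta}
\newcommand{\tri}[3]{\left[\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right]}
\newcommand{\Tri}[3]{\begin{bmatrix}#1&#2\\0&#3\end{bmatrix}}

\title[Hyperbolic metrics over one point]{Noncommutative hyperbolic metrics over a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the pseudometric of Belinschi and Vinnikov classifies complete
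noncommutative domains even when it is known only on the nilpotent matrices
over one point, and that no bound on the order of nilpotency can be imposed.
We also treat domains which are not complete, and give a necessary and sufficient
condition for solving a subordination equation of free probability.
\end{abstract}

\maketitle

\section{Introduction}

Noncommutative (nc) function theory studies maps which act on matrices of every
size and preserve intertwining relations. It goes back to Taylor \cite{Tay}, and
its foundations are laid out in \cite{KV}. One of its basic problems is to decide
when two nc domains are holomorphically equivalent. Helton, Klep and McCullough
\cite{HKM} proved that a proper nc map between domains of the same finite dimension is an
equivalence. Special families of domains and varieties are classified, together with
their function algebras, in \cite{Pop,SSSS}, among other works.

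Belinschi and Vinnikov \cite{BV} attached to every nc domain a length function
$\delta$ which is contracted by nc maps; it is studied further on matrix convex domains in
\cite{BS}. Their classification theorem \cite[Theorem 5.1]{BV} states that, when the
length function blows up at the boundary, an nc map is an equivalence if and only if it is
an isometry. The map is given on the whole domain and has to preserve the
length function at every pair of points. Our purpose is to show that it suffices to know the map, and the length
function, on the \emph{fibre} over one point $a$. This set consists of block upper triangular
matrices with all diagonal blocks equal to $a$, and their unitary conjugates. For $a=0\in\C^d$ its elements are
jointly nilpotent, and every formal power series defines an nc function on it.

Section \ref{sec:two} recalls the length function and introduces \emph{complete}
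domains, for which the blow-up condition holds uniformly in the size of the matrices
and also at infinity. Bounded matrix convex domains containing a norm ball, bounded connected polynomial polyhedra
and the nc upper half-plane are complete.

In Section \ref{sec:three} we prove that every nc map from a fibre of a domain
into a complete domain extends to the whole of the first domain (Theorem \ref{ext}).
The first domain need only satisfy a uniform openness condition, and no continuity is required of
the map. For bounded functions on generalized balls $\{\|Q(x)\|<1\}$, extension
theorems are known from the realization theory of Agler and McCarthy \cite{AM} and of
Ball, Marx and Vinnikov \cite{BMV}. Our domains need not have such a defining function. We use instead
the fact that a positive matrix of norm one can be very close to a nilpotent one,
which comes from the work of Kahan \cite{Kah} and Herrero \cite{Her}.

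Section \ref{sec:four} contains the main result, Theorem \ref{main}. Let $f$ be an nc
map from the fibre over $a$ of one complete domain into another. If $f$ preserves the distances
from $a$, then it extends to an isometry of the whole domain. This isometry is an equivalence exactly when
its derivative at $a$ is onto, which is automatic in equal finite dimensions.
The fibre cannot be replaced by its points of bounded order, or by a neighbourhood of $a$.
We then remove the blow-up condition for a class of bounded domains which includes
nondegenerate semialgebraic ones: there an isometry of one fibre extends to an equivalence
outside the zero sets of two Jacobians (Theorem \ref{fat}). We also show that
\cite[Theorem 5.1]{BV} needs two additional hypotheses, and prove a corrected version
which requires no uniformity and puts no condition on the target domain.

Section \ref{sec:six} applies these results to the equation
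$\omega(b)=b+h(\omega(b))$ on the nc upper half-plane of a $C^*$-algebra. It is solvable for
every $b$ if and only if $\Im h(w)<\Im w$ at one point $w$. In finite dimensions this condition is weaker than the
hypothesis of \cite[Theorem 6.2]{BV}. In infinite dimensions the latter hypothesis turns out to be insufficient.

\section{Noncommutative domains and their length functions}\label{sec:two}

\subsection{Noncommutative functions}
Throughout, $\V$ and $\W$ are norm-complete operator spaces,
$\V_{\rm nc}=\coprod_n\V^{n\times n}$, and $x^{(k)}=I_k\otimes x$. An \emph{nc set} is a subset
$\A=\coprod_n\A_n$ of $\V_{\rm nc}$ which is closed under direct sums. An \emph{nc function}
$f\colon\A\to\W_{\rm nc}$ preserves levels and satisfies $f(x)S=Sf(y)$ whenever $xS=Sy$
for a scalar matrix $S$.

Suppose that $\A$ is right admissible: for $x\in\A_n$, $y\in\A_m$ and $b\in\V^{n\times m}$, the matrix
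$\tri{x}{\zeta b}{y}$ lies in $\A$ for all small $\zeta\in\C$. By \cite[Chapter 2]{KV} there are linear maps
$\Delta f(x,y)\colon\V^{n\times m}\to\W^{n\times m}$ such that
\begin{gather}
f\left(\Tri{x}{b}{y}\right)=\Tri{f(x)}{\Delta f(x,y)(b)}{f(y)}
\quad\text{whenever }\Tri{x}{b}{y}\in\A,\label{block}\\
f(x)S-Sf(y)=\Delta f(x,y)(xS-Sy),\label{diff}\\
T\,\Delta f(x,y)(b)\,S=\Delta f(x',y')(TbS)\quad\text{if }Tx=x'T,\ yS=Sy',\label{inter}
\end{gather}
for scalar matrices $S,T$. If the levels of $\A$ are open and $f$ is locally bounded on each of them, then
$f$ is holomorphic on each level and $f'(x)=\Delta f(x,x)$ \cite[Chapter 7]{KV}.
An \emph{equivalence} is a bijection which, together with its inverse, is a locally bounded nc function.

We call an nc set $\D$ \emph{open} if it has the three properties used in \cite[Section 3]{BV}:
\begin{enumerate}
\item[(D1)] each $\D_n$ is open in $\V^{n\times n}$;
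\item[(D2)] $\D$ is invariant under conjugation by scalar unitary matrices;
\item[(D3)] if $x\oplus y\in\D$, then $x,y\in\D$.
\end{enumerate}
A \emph{domain} is a nonempty open nc set whose nonempty levels are connected.

\subsection{The length function}
For an open nc set $\D$, Belinschi and Vinnikov define
$$
\delta_\D(x,y)(b)=\left[\sup\left\{t\ge0\colon\tri{x}{ub}{y}\in\D\text{ for all }u\in[0,t]\right\}\right]^{-1},
$$
and $\td_\D(x,y)=\delta_\D(x,y)(x-y)$ for $x,y$ at the same level. The following facts are immediate from (D1)--(D3).
The function $\delta_\D$ is finite and absolutely homogeneous in $b$, and
$\delta_\D(x,y)(b)<1$ if and only if $\tri{x}{tb}{y}\in\D$ for all $t\in[0,1]$.
The function $\td_\D$ is locally bounded at each level, and
$$\td_\D(x\oplus x',y\oplus y')=\max\{\td_\D(x,y),\td_\D(x',y')\}.$$
By \eqref{block} and \eqref{diff}, an nc function $f\colon\D\to\E$ is a contraction \cite[Proposition 3.2]{BV}:
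\begin{equation}\label{contr}
\delta_\E(f(x),f(y))(\Delta f(x,y)(b))\le\delta_\D(x,y)(b),\qquad\td_\E(f(x),f(y))\le\td_\D(x,y).
\end{equation}
We call $f$ an \emph{isometry} if the first inequality is always an equality. The second one
is then an equality too. The converse also holds, by the next lemma applied in $\D$ and in $\E$ to a small multiple of $b$.

\begin{lemma}\label{same}
If $d=\delta_\D(x,y)(b)<1$, then $\td_\D\left(x\oplus y,\tri{x}{b}{y}\right)=d/\sqrt{1-d^2}$.
\end{lemma}
\begin{proof}
Put $z=\tri{x}{b}{y}$. A rotation of the two copies of $x$ shows that
$\tri{x\oplus y}{t(x\oplus y-z)}{z}$ is unitarily equivalent to
$x\oplus y\oplus\tri{x}{\sqrt{1+t^2}\,b}{y}$. As $t$ increases from $0$, this matrix first leaves $\D$ when
$\sqrt{1+t^2}=1/d$, and never does if $d=0$.
\end{proof}

\subsection{Complete and regular domains}
For $a\in\D_s$ and $x\in\D_{ks}$ we abbreviate $\td_\D(a^{(k)},x)$ to $\td_\D(a,x)$, and we define the \emph{balls}
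$$
B_\D(a,R)=\coprod_{k\ge1}\{x\in\D_{ks}\colon\td_\D(a,x)\le R\},\qquad R<\infty.
$$
The blow-up condition of \cite[Section 5]{BV} can be stated as follows:
\begin{enumerate}
\item[(BU)] every ball meets every level in a set at positive norm distance from the complement of $\D$.
\end{enumerate}

A \emph{compact} subset $K$ of $\D$ will mean a finite union of compact subsets of its levels.
We write $\langle K\rangle$ for the set of unitary conjugates of finite direct sums of points of $K$, and
$T_r(K)$ for the set of matrices at norm distance less than $r$ from $\langle K\rangle$.

\begin{defn}
A domain $\D$ is \emph{complete} if every ball is bounded in norm and lies at positive distance from the
complement of $\D$, with constants independent of the level. It is \emph{regular} if for every compact
$K\subset\D$ there is $r>0$ with $T_r(K)\subset\D$.
\end{defn}

By \eqref{contr}, an nc function from a domain into a complete domain is locally bounded, hence holomorphic.

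\begin{lemma}\label{tube}
{\rm(a)} A complete domain is regular.

{\rm(b)} If $a\in K\cap\D_s$ and $T_{2r}(K)\subset\D$, then the points of $T_r(K)$ whose level is a multiple of $s$ lie in
a single ball $B_\D(a,R)$.
\end{lemma}
\begin{proof}
(a) Fix $a\in\D_s$. The points $x^{(s)}$, $x\in K$, lie in one ball $B_\D(a,R)$, and so do their direct sums.
Let $r$ be the distance from this ball to the complement of $\D$. If $y\in\langle K\rangle$ and $\|e\|<r$, then
$(y+e)^{(s)}\in\D$ by (D2), so $y+e\in\D$ by (D3).

(b) There is $C>0$ such that $\|a^{(k)}-x\|\le C$ for all the points $x$ in question. For $0\le t\le r/C$ the matrix
$\tri{a^{(k)}}{t(a^{(k)}-x)}{x}$ lies in $T_{2r}(K)$. Hence $\td_\D(a,x)\le C/r$.
\end{proof}

\begin{ex}\label{examples}
\begin{enumerate}
\item Let $\D$ be a matrix convex domain which contains $\{x\in\V_{\rm nc}\colon\|x\|<\varepsilon\}$ for some $\varepsilon>0$, and let $a\in\D$.
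By convexity, all the points $a^{(k)}$ are at distance at least some $r>0$ from the complement.
Let $x\in B_\D(a,R)$ and $t=1/(R+1)$. Compress $\tri{a^{(k)}}{t(a^{(k)}-x)}{x}\in\D$ by a real unit vector
$(\alpha,\beta)$ with $\eta:=-\alpha^2-t\alpha\beta>0$. We obtain $x+\eta(x-a^{(k)})\in\D$, so $x$ is at distance at least
$\eta r/(1+\eta)$ from the complement. Thus $\D$ is complete as soon as its balls are bounded, for instance if $\D$ is bounded.

\item Let $B$ be a unital $C^*$-algebra and $H^+(B)=\{x\in B_{\rm nc}\colon\Im x>0\}$, where $>0$ means positive and
invertible. A Schur complement gives
\begin{equation}\label{half}
\delta_{H^+(B)}(x,y)(b)=\tfrac12\|(\Im x)^{-1/2}\,b\,(\Im y)^{-1/2}\|.
\end{equation}
In particular
\begin{equation}\label{halfnorm}
\|x-y\|\le2\,\td_{H^+(B)}(x,y)\,\|x\|^{1/2}\|y\|^{1/2},
\end{equation}
so balls are bounded. By (1), applied after a translation, $H^+(B)$ is complete.

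\item A bounded domain $\{x\colon\|Q(x)\|<1\}$, with $Q$ a matrix of nc polynomials, is complete. Indeed, $\|Q\|$ stays
away from $1$ on every ball by (1) and \eqref{contr}, and $Q$ is Lipschitz on bounded sets uniformly in the level.

\item A domain $\{x\colon p(x,x^*)>0\}$, with $p$ a selfadjoint matrix of nc $*$-polynomials, is regular. Indeed, $p$ is
bounded below on $\langle K\rangle$ by a positive constant, and is Lipschitz on bounded sets uniformly in the level.
\end{enumerate}
\end{ex}

\section{Extension from a fibre}\label{sec:three}

\begin{defn}
Let $\D$ be an open nc set and $a\in\D$. The \emph{fibre} $\N_a(\D)$ is the smallest subset of $\D$ which contains $a$,
is invariant under unitary conjugation, and contains $\tri{x}{b}{y}$ whenever it contains $x$ and $y$ and
$\delta_\D(x,y)(b)<1$.
\end{defn}

The fibre is a right admissible nc set. If $\D$ is matrix convex and contains $0\in\C^d$, then $\N_0(\D)$ is the set of
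jointly nilpotent tuples in $\D$. For an nc function $f\colon\N_a(\D)\to\E$, the inequalities \eqref{contr} hold for
$x,y\in\N_a(\D)$, with the same proof, and we define isometries as before. In particular $f$ maps $\N_a(\D)$ into
$\N_{f(a)}(\E)$, and $\N_a(\D)\cap B_\D(a,R)$ into $B_\E(f(a),R)$.

We start with the standard fact that nilpotent points detect Taylor coefficients (see \cite[Chapter 7]{KV}).

\begin{lemma}\label{identity}
Let $a\in\D_s$, and let $\Omega\supset\N_a(\D)$ be an nc set with open levels such that every $\Omega_{ks}$ is connected.
A locally bounded nc function $F$ on $\Omega$ which vanishes on $\N_a(\D)$ vanishes identically.
\end{lemma}
\begin{proof}
Put $c=a^{(k)}$, fix $b\in\V^{ks\times ks}$, and expand $F(c+\zeta b)=\sum_i\zeta^iu_i$. For small $T\in\C^{m\times m}$ we have
$F(c^{(m)}+T\otimes b)=\sum_iT^i\otimes u_i$, first for diagonalizable $T$ and then by continuity.
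If $T$ is a small multiple of the nilpotent Jordan block, the argument of $F$ lies in $\N_a(\D)$. Hence
$u_0=\dots=u_{m-1}=0$ for every $m$. So $F$ vanishes near $c$, and thus on $\Omega_{ks}$. Finally,
$F(x)^{(s)}=F(x^{(s)})=0$ for every $x\in\Omega$.
\end{proof}

The next lemma is also known \cite{Kah,Her,Had}. We include the short proof, which uses Kahan's matrix.

\begin{lemma}\label{kahan}
For every $\varepsilon>0$ there are $k\ge2$, a strictly upper triangular $N\in\C^{k\times k}$, and
$H\in\C^{k\times k}$ with $H\ge0$, $\|H\|=1$ and $\|N-H\|\le\varepsilon$.
\end{lemma}
\begin{proof}
Let $T$ have entries $1/(j-i)$ for $j>i$, and $0$ otherwise. It is a Toeplitz matrix with symbol
$-\log(1-e^{i\theta})$, so $\Re T\ge-\log2$ and $\|\Im T\|\le\pi/2$. Thus the positive part $P$ of $\Re T$ satisfies
$\|T-P\|<3$. Testing on the constant vector gives
$\|P\|\ge\frac1k\sum_{m=1}^{k-1}\frac{k-m}{m}\ge\log k-1$. Take $N=T/\|P\|$ and $H=P/\|P\|$ with $k$ large.
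\end{proof}

For the rest of this section, $\D$ is a regular domain, $a\in\D_s$ and $\N=\N_a(\D)$.
Let $x\in\D_n$ and let $K\subset\D$ be a compact set containing $x$. A sequence $z_j\in\N$ \emph{approximates $x$ along $K$} if
$$
\|z_j-x\oplus y_j\|\to0\quad\text{for some }y_j\in\langle K\rangle .
$$
The levels of the $z_j$ are allowed to grow. Since $\D_{ns}$ is open and connected, Bernstein approximation provides
a polynomial path $\gamma\colon[0,1]\to\D_{ns}$ from $a^{(n)}$ to $x^{(s)}$.

\begin{lemma}\label{approx}
For every such path $\gamma$, some sequence in $\N$ approximates $x$ along $K=\gamma([0,1])\cup\{x\}$.
\end{lemma}
\begin{proof}
Write $\gamma(t)=\sum_it^ic_i$, and put $\gamma(N)=\sum_iN^i\otimes c_i$ for a scalar square matrix $N$.
Let $\mathcal H_\varepsilon$ be the set of scalar matrices within $\varepsilon\le1$ of a positive contraction.
If $0\le H\le1$ and $\|N-H\|\le\varepsilon$, then
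$$
\gamma(H)\in\langle K\rangle,\qquad\|\gamma(N)-\gamma(H)\|\le C\varepsilon,\qquad C=\sum_ii2^{i-1}\|c_i\|.
$$
By regularity, $\gamma(\mathcal H_\varepsilon)\subset\D$ for all small $\varepsilon$.

For such $\varepsilon$, we claim that $\gamma(N)\in\N$ whenever $N\in\mathcal H_\varepsilon$ is strictly upper triangular.
In size one, $\gamma(0)=a^{(n)}$. In general, write $N=\tri{N'}{v}{0}$ with $v$ a column, and put $N_t=\tri{N'}{tv}{0}$.
The set $\mathcal H_\varepsilon$ is closed under corners, unitary conjugation and convex combinations.
Since $N_{-1}$ is unitarily equivalent to $N$, the set contains $N'$ and all $N_t$, $t\in[0,1]$. Therefore
$$
\gamma(N_t)=\Tri{\gamma(N')}{tb}{a^{(n)}}\in\D,\qquad t\in[0,1],
$$
with $b$ independent of $t$. By induction $\gamma(N')\in\N$, and the claim follows.

Now take $N$ and $H$ from Lemma \ref{kahan}. As $1$ is an eigenvalue of $H$, the matrix $\gamma(H)$ is unitarily equivalent
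to $x\oplus y$ with $y\in\langle K\rangle$. The corresponding conjugate of $\gamma(N)$ lies in $\N$ and is within $C\varepsilon$ of $x\oplus y$.
\end{proof}

To pass to the limit along such sequences, we need an estimate which does not depend on the level.

\begin{lemma}\label{lip}
Let $\A$ be either $\N$ or $\coprod_k\D_{ks}$, and let $f$ be an nc function on $\A$ which is bounded on
$\A\cap B_\D(a,R)$ for every $R$. For every compact $K\subset\D$ there are $r,L>0$ such that $T_r(K)\subset\D$ and
$$
\|f(z)\|\le L,\qquad\|f(z)S-Sf(z')\|\le L\|zS-Sz'\|
$$
for all $z,z'\in\A\cap T_r(K)$ and all scalar matrices $S$ of the appropriate size.
\end{lemma}
\begin{proof}
We may assume $a\in K$. Choose $r$ with $T_{4r}(K)\subset\D$. By Lemma \ref{tube}(b), $\|f\|\le M$ on $\A\cap T_{2r}(K)$
for some $M$. If $z,z'\in\A\cap T_r(K)$ and $\|b\|\le r$, then $\tri{z}{tb}{z'}\in T_{2r}(K)$ for all $t\in[0,1]$. Hence
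$\tri{z}{b}{z'}\in\A\cap T_{2r}(K)$. By \eqref{block}, $\|\Delta f(z,z')\|\le M/r$, and \eqref{diff} concludes the proof.
\end{proof}

\begin{thm}\label{ext}
Let $\D$ be a regular domain and $a\in\D$. Let $f\colon\N_a(\D)\to\W_{\rm nc}$ be an nc function which is bounded on
$\N_a(\D)\cap B_\D(a,R)$ for every $R$. Then $f$ has a unique extension to a locally bounded nc function $F$ on $\D$.
If $z_j$ approximates $x$, then
\begin{equation}\label{summand}
\|f(z_j)-F(x)\oplus w_j\|\to0\quad\text{for some }w_j\in\W_{\rm nc}.
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] $\sup\|F\|=\sup\|f\|$;
\item[(b)] every nc function from $\N_a(\D)$ into a complete domain $\E$ extends uniquely to an nc function from $\D$ into $\E$.
\end{enumerate}
\end{thm}
\begin{proof}
Uniqueness follows from Lemma \ref{identity}. Let $z_j$ approximate $x\in\D_n$ and let $z'_l$ approximate $x'\in\D_m$.
We may use the same compact set $K$ for both. Given $S\in\C^{n\times m}$, let $S_{jl}$ be $S$ padded with zeros to fit
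between $z_j$ and $z'_l$. Then $\|z_jS_{jl}-S_{jl}z'_l\|\to\|xS-Sx'\|$ as $j,l\to\infty$. Both sequences eventually lie
in any $T_r(K)$, so Lemma \ref{lip} gives
\begin{equation}\label{key}
\limsup_{j,l\to\infty}\|f(z_j)S_{jl}-S_{jl}f(z'_l)\|\le L\|xS-Sx'\|.
\end{equation}
Let $\varphi_j$ and $\varphi'_l$ be the upper left corners of $f(z_j)$ and $f(z'_l)$, of sizes $n$ and $m$.
The upper left $n\times m$ corner of the matrix on the left of \eqref{key} is $\varphi_jS-S\varphi'_l$.

First take $x=x'$ and $S=I_n$. We see that $\varphi_j$ is a Cauchy sequence, and that its limit does not depend on the approximating
sequence. Call this limit $F(x)$. By Lemma \ref{approx}, $F$ is defined on all of $\D$. For general $x,x',S$, inequality
\eqref{key} shows that $F$ is an nc function. If $x\in\N$, the constant sequence $x\oplus a$ approximates $x$, so $F(x)=f(x)$.
Next take $z'_j=z_j$, $S=I_n$ and $l=j$. Then \eqref{key} says that $f(z_j)$ asymptotically commutes with the projection onto the
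first $n$ coordinates, which proves \eqref{summand}.

To see that $F$ is locally bounded, fix $x$, take $\gamma$ and $K$ as in Lemma \ref{approx}, and take $r,L$ from Lemma \ref{lip}.
If $\|x'-x\|<r/2$, the path $\gamma(t)+t(x'-x)^{(s)}$ lies in $\D$ and ends at $x'^{(s)}$. The sequence which
Lemma \ref{approx} attaches to this path eventually lies in $T_r(K)$. Hence $\|F(x')\|\le L$.

Assertion (a) follows from \eqref{summand}. In (b), the map $f$ sends $\N\cap B_\D(a,R)$ into the bounded set $B_\E(f(a),R)$,
so the extension $F$ exists. By Lemma \ref{tube}(b), a sequence $z_j$ approximating $x$ lies in one ball of $\D$.
Thus $f(z_j)$ lies in one ball of $\E$, at a fixed positive distance from the complement of $\E$. By \eqref{summand},
$F(x)\oplus w_j\in\E$ for large $j$, and $F(x)\in\E$ by (D3).
\end{proof}

\section{A classification of noncommutative domains by one fibre}\label{sec:four}

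\subsection{Complete domains}
We first study maps between fibres. Call $f\colon\N_a(\D)\to\E$ \emph{proper} if no sequence in $\N_a(\D)$ which converges to a
boundary point of $\D$ is mapped to a sequence which converges in $\E$. The following proposition adapts arguments of
\cite[Section 3]{HKM} to fibres. It does not require connectedness.

\begin{prop}\label{fibres}
Let $\D,\E$ be open nc sets, and let $f\colon\N_a(\D)\to\E$ be an nc function.
\begin{enumerate}
\item[(a)] If $f$ is proper, then it is an isometry.
\item[(b)] If $f$ is an isometry and the balls of $\D$ are bounded, then $\Delta f(a,a)$ is injective.
\item[(c)] If $f$ is an isometry and $\Delta f(a,a)$ is bijective, then $f$ is a bijection onto $\N_{f(a)}(\E)$, and its inverse
is an nc function.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By homogeneity and \eqref{contr}, it suffices to exclude the inequalities
$\delta_\E(f(x),f(y))(\Delta f(x,y)(b))<1\le\delta_\D(x,y)(b)$. If they hold, put $t_0=1/\delta_\D(x,y)(b)\le1$.
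As $t\uparrow t_0$, the points $\tri{x}{tb}{y}$ of $\N_a(\D)$ converge to a boundary point of $\D$.
By \eqref{block}, their images converge in $\E$. This is a contradiction.

(b) If $\Delta f(a,a)(b)=0$, then $\delta_\D(a,a)(b)=0$. By Lemma \ref{same}, all the matrices $\tri{a}{tb}{a}$, $t\ge0$, lie in
$B_\D(a,0)$. Hence $b=0$.

(c) Suppose $x=\tri{x_1}{b}{x_2}$ with $x,x_1,x_2,y\in\N_a(\D)$. Apply \eqref{inter} to the inclusion of the first block and
to the projection onto the second. It shows that the linear map $\Delta f(x,y)$ is block triangular, with diagonal entries $\Delta f(x_1,y)$ and
$\Delta f(x_2,y)$. The same holds in the second variable, and unitary conjugation of $x$ or $y$ does not affect bijectivity.
By induction on the levels, $\Delta f(x,y)$ is bijective for all $x,y\in\N_a(\D)$.

By \eqref{diff}, $f(x)S=Sf(y)$ now implies $xS=Sy$. So $f$ is injective and its inverse is an nc function.
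The range of $f$ contains $f(a)$ and is unitarily invariant. Suppose $\delta_\E(f(x),f(y))(\beta)<1$, and write
$\beta=\Delta f(x,y)(b)$. Then $\delta_\D(x,y)(b)<1$, so $\tri{f(x)}{\beta}{f(y)}$ is in the range of $f$.
By minimality, the range is all of $\N_{f(a)}(\E)$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $\D\subset\V_{\rm nc}$ and $\E\subset\W_{\rm nc}$ be complete domains, let $a\in\D$, and let $f\colon\N_a(\D)\to\E$
be any nc function. Then $f$ extends uniquely to an nc function $F\colon\D\to\E$, and the following are equivalent:
\begin{enumerate}
\item $\td_\E(f(a),f(z))=\td_\D(a,z)$ for all $z\in\N_a(\D)$;
\item $f$ is proper;
\item $F$ is an isometry on all of $\D$.
\end{enumerate}
The map $F$ is an equivalence if and only if these conditions hold and $\Delta f(a,a)$ is onto.
When $\dim\V=\dim\W<\infty$, each of {\rm(1)--(3)} is equivalent to $F$ being an equivalence.
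\end{thm}
\begin{proof}
The extension is given by Lemma \ref{tube}(a) and Theorem \ref{ext}(b). The implication (3)$\implies$(1) is clear.

(1)$\implies$(2): If $f(z_j)$ converges in $\E$, then $\td_\D(a,z_j)=\td_\E(f(a),f(z_j))$ is bounded.
So $z_j$ stays away from the boundary of $\D$.

(2)$\implies$(3): By Proposition \ref{fibres}(a), $f$ is an isometry. Let $x,x'\in\D$ and $b$ be such that
$$
w(t):=\Tri{F(x)}{t\Delta F(x,x')(b)}{F(x')}\in\E,\qquad t\in[0,1].
$$
It suffices to show that $\tri{x}{tb}{x'}\in\D$ for all $t\in[0,1]$. Choose $z_j$ and $z_j'$ approximating $x$ and $x'$ along a
compact set $K$, with complementary summands $y_j,y'_j\in\langle K\rangle$. Let $b_j$ be $b$ padded with zeros, and set
$$
Z_j(t)=\Tri{z_j}{tb_j}{z'_j},\qquad Y_j(t)=\Tri{x\oplus y_j}{tb_j}{x'\oplus y'_j}.
$$
By \eqref{block}, $F(Z_j(t))$ and $F(Y_j(t))$ are affine functions of $t$ near $0$. Denote their affine extensions to $[0,1]$ by
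$\hat Z_j(t)$ and $\hat Y_j(t)$.

The map $F$ is bounded on balls, so Lemma \ref{lip} applies to it and gives constants $r,L$. There is $t_1>0$ such that
$Z_j(t),Y_j(t)\in T_r(K)$ for all $t\in[0,t_1]$ and all large $j$. Taking $S=I$ in the lemma, we get
$\|\hat Z_j(t)-\hat Y_j(t)\|\to0$ for $t=0$ and $t=t_1$. These functions are affine, so the convergence is uniform on $[0,1]$.

A permutation transforms $\hat Y_j(t)$ into $w(t)\oplus F(y_j)\oplus F(y_j')$. Thus $\hat Y_j(t)\in\langle K'\rangle$ for the
compact set $K'=F(K)\cup w([0,1])\cup\{f(a)\}\subset\E$. By Lemma \ref{tube}, there is $R$ such that
$$
\hat Z_j(t)\in B_\E(f(a),R)\quad\text{for all }t\in[0,1]\text{ and all large }j.
$$
Since $f$ is an isometry, it follows that $\delta_\D(z_j,z_j')(b_j)<1$. Hence $Z_j(t)\in\N_a(\D)$ and $f(Z_j(t))=\hat Z_j(t)$
for $t\in[0,1]$. Using the isometry once more, we get $Z_j(t)\in B_\D(a,R)$. As $\D$ is complete and
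$\|Z_j(t)-Y_j(t)\|\to0$, we have $Y_j(t)\in\D$ for large $j$. By (D2) and (D3), its summand $\tri{x}{tb}{x'}$ lies in $\D$.
This proves (3).

If $F$ is an equivalence, then $\Delta f(a,a)=F'(a)$ is onto, and (3) follows from \eqref{contr} applied to $F$ and to $F^{-1}$.
Conversely, assume (1)--(3). By Proposition \ref{fibres}(b), $\Delta f(a,a)$ is injective, hence onto if
$\dim\V=\dim\W<\infty$. Whenever it is onto, Proposition \ref{fibres}(c) provides an nc inverse
$g\colon\N_{f(a)}(\E)\to\N_a(\D)$. By Theorem \ref{ext}(b), $g$ extends to an nc function $G\colon\E\to\D$.
Lemma \ref{identity} shows that $G\circ F$ and $F\circ G$ are the identity maps.
\end{proof}

For instance, two complete domains in $\V_{\rm nc}$ with the same fibre over one point are equal.
The next example shows that the whole fibre is needed: it can be neither truncated nor replaced by a neighbourhood.

\begin{ex}\label{jets}
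Fix $k\ge1$ and $\max\{\frac34,\cos\frac{\pi}{2k+1}\}<t<1$. Consider
$$
\E=\{x\in\C_{\rm nc}\colon\|x\|<1\},\qquad\D=\{x\in\E\colon\Re x<t\}.
$$
Both domains are complete by Example \ref{examples}(1). Let $z=\tri{x}{b}{y}\in\E$.
If $\|x\|,\|y\|\le\frac14$, then $\Re z\le\frac14+\frac12\|b\|<t$. If $x^k=y^k=0$, then $z^{2k}=0$. By \cite{HH},
a contraction whose $m$th power vanishes has numerical radius at most $\cos\frac\pi{m+1}$, so again $\Re z<t$.
Therefore $\delta_\D(x,y)=\delta_\E(x,y)$ for all $x,y$ of norm at most $\frac14$, and for all nilpotent $x,y\in\E$ of order at most $k$,
at all levels.

Nevertheless, $\D$ and $\E$ are not equivalent. Suppose that $F\colon\E\to\D$ is an equivalence, and let $F(\zeta)=0$ at level one. Then
$$
|F'(\zeta)|=\delta_\D(0,0)(F'(\zeta))=\delta_\E(\zeta,\zeta)(1)=(1-|\zeta|^2)^{-1}.
$$
By the Schwarz--Pick lemma, $F$ maps the unit disk onto itself, which is false.
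\end{ex}

\subsection{Domains which are not complete}
Without some boundary condition an isometry can be far from surjective. Following \cite[Remark 5.3]{BV}, consider the strict
contractions of spectral radius less than $\frac12$. They form a regular domain which is isometrically included in the nc disk.
It turns out that this phenomenon is excluded by a condition which has nothing to do with blow-up.

Call $x$ a \emph{limit summand} of $\D$ if $\|z_j-x\oplus y_j\|\to0$ for some $z_j\in\D$ and $y_j\in\V_{\rm nc}$.
Call $\D$ \emph{fat} if, at each level, the interior of the set of limit summands is $\D_n$.
The limit summands of a bounded domain $\{p(x,x^*)>0\}$ as in Example \ref{examples}(4) satisfy $p\ge0$. So such a domain is regular
and fat whenever it is the interior of $\{p\ge0\}$ at each level.

\begin{thm}\label{fat}
Let $\dim\V=\dim\W<\infty$, and let $\D\subset\V_{\rm nc}$ and $\E\subset\W_{\rm nc}$ be bounded, regular and fat domains.
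Let $a\in\D_s$, and let $f\colon\N_a(\D)\to\E$ be an isometry. Then there are bounded nc functions
$F\colon\D\to\W_{\rm nc}$ and $G\colon\E\to\V_{\rm nc}$, with $F$ extending $f$, which restrict to mutually inverse bijections between
$$
\D^\circ=\{x\in\D\colon\det F'(x)\ne0\}\quad\text{and}\quad\E^\circ=\{y\in\E\colon\det G'(y)\ne0\}.
$$
These sets are dense at all levels divisible by $s$. If $\D$ and $\E$ satisfy {\rm(BU)}, then $F$ is an equivalence from $\D$ onto $\E$.
\end{thm}
\begin{proof}
By Proposition \ref{fibres}, $f$ has an nc inverse $g\colon\N_{f(a)}(\E)\to\N_a(\D)$. Let $F$ and $G$ be the extensions of
$f$ and $g$ given by Theorem \ref{ext}. By \eqref{summand}, every value of $F$ is a limit summand of $\E$.
At a point of $\D^\circ$ the map $F$ is open, so fatness gives
$$
\D^\circ\subset\Omega:=\{x\in\D\colon F(x)\in\E\}.
$$
By \eqref{inter}, $F'(a^{(k)})$ acts as $\Delta f(a,a)$ on each block, so it is invertible. Thus $\D^\circ_{ks}$ is the complement of a proper
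analytic subset of $\D_{ks}$, and is dense and connected. Hence $\Omega_{ks}$ is connected as well. By Lemma \ref{identity},
$G\circ F$ is the identity on $\Omega$. The chain rule gives $\Omega=\D^\circ$ and $F(\D^\circ)\subset\E^\circ$.
Symmetrically, $\E^\circ=\{y\in\E\colon G(y)\in\D\}$ is mapped into $\D^\circ$, and $F\circ G$ is the identity on it.

Now assume that $\D$ satisfies (BU), and suppose $y\in\E\setminus\E^\circ$. Replacing $y$ by $y^{(s)}$, we may assume $y\in\E_{ks}$.
Choose $y_j\in\E^\circ$ converging to $y$, and put $c=f(a)^{(k)}$. The matrix $\tri{c}{t(c-y_j)}{y_j}$ is similar to
$c\oplus y_j\in\E^\circ$, and invertibility of $G'$ is invariant under similarity. So this matrix lies in $\E^\circ$ whenever it lies in $\E$,
and $G$ then maps it into $\D$. It follows that $\td_\D(a,G(y_j))\le\td_\E(c,y_j)$, which is bounded.
But $G(y_j)\to G(y)\notin\D$, contradicting (BU). Hence $\E^\circ=\E$. In the same way, (BU) for $\E$ gives $\D^\circ=\D$.
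\end{proof}

\begin{remark}
The Jacobian zero sets do occur. The nc Hartogs triangle
$\D=\{(x,y)\colon xx^*<1,\ yy^*<xx^*\}$ and the nc bidisk $\E$ are bounded, regular and fat.
The map $F(x,y)=(x,x^{-1}y)$ is a bijection of $\D$ onto $\{(x,w)\in\E\colon\det x\neq0\}$. It is an isometry into $\E$, because a
block triangular matrix with invertible diagonal blocks is invertible.
\end{remark}

\subsection{Isometries given on the whole domain}
Theorem 5.1 of \cite{BV} asserts that an isometry between two domains in the same space, which contain no complex lines and satisfy (BU),
is onto. Two hypotheses have to be added to this statement.

\begin{ex}
(1) The shift $(x_1,x_2,\dots)\mapsto(0,x_1,x_2,\dots)$ is a complete isometry of $\ell^\infty$. It therefore defines an isometry of the
nc unit ball of $\ell^\infty$, which is a complete domain, onto a proper subset. So some surjectivity of the derivative must be assumed.

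(2) Let $\D=\{x\in\C_{\rm nc}\colon x\text{ is invertible and }\|x^{-1}\|<1\}$. The map $x\mapsto x^{-1}$ is an isometry from $\D$
into the nc disk, and it omits $0$. The domain $\D$ contains no complex lines, by Liouville's theorem. It satisfies (BU), because
$\|x^{-1}\|\to1$ as $x$ approaches its complement. So the balls must be assumed bounded.
\end{ex}

With these two additions, the statement holds without any uniformity in the level and without any condition on $\E$.
In finite dimensions this is essentially the theorem on proper maps from \cite{HKM}.

\begin{prop}\label{levelwise}
Let $\D,\E$ be domains. Assume that $\D$ satisfies {\rm(BU)} and that its balls are bounded at each level.
If $F\colon\D\to\E$ is a locally bounded nc isometry and $F'(a)$ is onto for one $a\in\D_s$, then $F$ is an equivalence.
\end{prop}
\begin{proof}
Fix a level $n=ks$ and a compact set $K\subset\E_n$. There are $r,R>0$ such that $\tri{y}{\beta}{y}\in B_\E(F(a),R)$ for all
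$y\in K$ and $\|\beta\|\le r$. If $F(x)\in K$ and $\|F'(x)b\|\le r$, then $\tri{x}{b}{x}\in B_\D(a,R)$, since $F$ is an isometry.
This set is bounded at level $2n$. Hence there is $C_K$ such that
\begin{equation}\label{below}
\|b\|\le C_K\|F'(x)b\|\quad\text{whenever }F(x)\in K.
\end{equation}
Thus $F'(x)$ is bounded below for every $x\in\D_n$. Among such operators, the invertible ones form an open and closed set.
Since $F'(a^{(k)})$ is onto, $F'$ is invertible throughout $\D_n$.

We may therefore lift locally any polygonal path in $\E_n$ starting at $F(a^{(k)})$. The lift is Lipschitz by \eqref{below},
and it stays in a ball of $\D$ because $F$ is an isometry. By (BU), it continues to the end of the path. Hence $F(\D_n)=\E_n$.

For arbitrary $x,y\in\D$, the map $\Delta F(x,y)$ is a block of $F'((x\oplus y)^{(s)})$, so it is injective. By \eqref{diff},
$F(x)S=SF(y)$ implies $xS=Sy$. Thus $F$ is injective with an nc inverse. Finally, let $y\in\E_m$ and write $y^{(s)}=F(x)$.
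Then $x$ commutes with $\C^{s\times s}\otimes I_m$, so $x=x_0^{(s)}$. Here $x_0\in\D$ by (D3), and $F(x_0)=y$. This also shows that
$F^{-1}$ is holomorphic at level $m$.
\end{proof}

For domains which are not fat, we do not know whether the uniformity in the level can be dropped from Theorem \ref{main}.

\section{An application to subordination in free probability}\label{sec:six}

Let $B$ be a unital $C^*$-algebra, and let $h\colon H^+(B)\to B_{\rm nc}$ be an nc function with $\Im h\ge0$. The equation
\begin{equation}\label{fixed}
\omega=b+h(\omega),\qquad b,\omega\in H^+(B),
\end{equation}
governs operator-valued free convolution powers; see \cite{ABFN,CJ} for bounded variables, and \cite{BYZ} for related
results on sums of unbounded ones. For a von Neumann algebra $B$, \cite[Theorem 6.2]{BV} asserts that \eqref{fixed} is always solvable if
\begin{equation}\label{weak}
y^{-1}\Im h(u+iyv)\to0\ \text{ weakly as }y\to\infty,\quad\text{for all }u=u^*,\ v>0.
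\end{equation}
Our results give the exact criterion. The contraction argument at the end of the proof is a variant of the one in \cite{BV}.

\begin{thm}\label{sub}
The following are equivalent:
\begin{enumerate}
\item $\Im h(w_0)<\Im w_0$ for one point $w_0\in H^+(B)$, at any level;
\item equation \eqref{fixed} has a solution for every $b\in H^+(B)$.
\end{enumerate}
In this case the solution $\omega(b)$ is unique, and $\omega$ is an nc self-map of $H^+(B)$. The iterates of $w\mapsto b+h(w)$ converge to
$\omega(b)$ in norm from every starting point.
\end{thm}
\begin{proof}
Any solution of \eqref{fixed} satisfies the inequality in (1), so (2) implies (1).

For $\varepsilon>0$, the function $h+i\varepsilon$ maps the complete domain $H^+(B)$ into itself. So $h$ is holomorphic.
Suppose $\Im h(w)<u$ and $\Im h(w')<u'$. Applying \eqref{contr} and \eqref{half} to $h+i\varepsilon$ with $\varepsilon$ small, we get
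\begin{equation}\label{pick}
\|u^{-1/2}\Delta h(w,w')(\beta)\,u'^{-1/2}\|\le\|(\Im w)^{-1/2}\beta\,(\Im w')^{-1/2}\|.
\end{equation}

Assume (1). Put $\Phi(w)=w-h(w)$ and $\Omega=\{w\in H^+(B)\colon\Phi(w)\in H^+(B)\}$. This is an open nc set containing $w_0$.
If $w_j\in\Omega$, $w_j\to w$ and $\Phi(w_j)\to b\in H^+(B)$, then $\Im w\ge\Im b>0$ and $\Phi(w)=b$, so $w\in\Omega$.
Thus $\Phi\colon\N_{w_0}(\Omega)\to H^+(B)$ is proper.

Choose $\lambda<1$ with $\Im h(w_0)<\lambda\Im w_0$. By \eqref{pick}, $\Delta h(w_0,w_0)$ has norm at most $\lambda$ for the
equivalent norm $\beta\mapsto\|(\Im w_0)^{-1/2}\beta(\Im w_0)^{-1/2}\|$. Hence $\Delta\Phi(w_0,w_0)$ is bijective.
By Proposition \ref{fibres}, $\Phi$ has an nc inverse on the fibre of $H^+(B)$ over $\Phi(w_0)$. By Theorem \ref{ext}(b), this inverse
extends to an nc self-map $\omega$ of $H^+(B)$. Lemma \ref{identity} gives $\Phi\circ\omega={\rm id}$, which is (2).

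Finally, fix $b$, write $\omega=\omega(b)$, and choose $\mu<1$ with $\Im h(\omega)<\mu\Im\omega$. Apply \eqref{pick} with $w'=\omega$,
$\beta=w-\omega$, $u=\Im(b+h(w))$ and $u'=\mu\Im\omega$. We obtain
$$
\td_{H^+(B)}(b+h(w),\omega)\le\sqrt\mu\;\td_{H^+(B)}(w,\omega)
$$
for all $w$ at the level of $b$. By \eqref{halfnorm}, the iterates are bounded and converge to $\omega$ in norm. Uniqueness follows.
\end{proof}

If $B$ is finite dimensional, \eqref{weak} implies (1) with $w_0=iy$ and $y$ large. The converse fails, as $h(w)=w/2$ shows.
In infinite dimensions, \eqref{weak} does not imply that \eqref{fixed} is solvable.

\begin{ex}\label{counter}
Let $B=\ell^\infty$ act on $\ell^2$. For $w=(w_k)_{k\ge1}\in H^+(B)$ put
$$
h(w)_k=(1+kw_k)(k-w_k)^{-1}=-k+(1+k^2)(k-w_k)^{-1}.
$$
We have $\|(k-w_k)^{-1}\|\le\|(\Im w)^{-1}\|$ and $\|k(k-w_k)^{-1}\|\le1+\|w\|\,\|(\Im w)^{-1}\|$.
So $h$ is an nc function with values in $B_{\rm nc}$, and
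$$
\Im h(w)_k=(1+k^2)(k-w_k)^{-1}(\Im w_k)(k-w_k^*)^{-1}\ge0 .
$$
The same estimates show that $y^{-1}\Im h(u+iyv)$ is bounded for $y\ge1$, and that each of its coordinates tends to $0$.
Thus \eqref{weak} holds. However, a solution of \eqref{fixed} for $b=i$ would satisfy
$\omega_k^2-i\omega_k+1+ik=0$ for all $k$, and no bounded sequence does.
\end{ex}

Let now $\mathbb E\colon M\to B$ be a normal conditional expectation of von Neumann algebras, and let $X=X^*$ be affiliated with $M$.
As in \cite[Section 6]{BV}, assume that $G_X(b)=\mathbb E[(b-X)^{-1}]$ satisfies $\Im G_X<0$ on $H^+(B)$.
Then $h_X(b)=G_X(b)^{-1}-b$ is an nc function, and $\Im h_X\ge0$ by the Schwarz inequality for $\mathbb E$.
Let $\rho\colon B\to B$ be such that $\rho-{\rm Id}_B$ is completely positive. The subordination equation for the
free convolution power indexed by $\rho$ is \eqref{fixed} with $h=(\rho-{\rm Id}_B)\circ h_X$.

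\begin{cor}\label{powers}
If $\|\rho(1)\|\,\|\mathbb E[X^2(y^2+X^2)^{-1}]\|<1$ for one $y>0$, then the subordination equation has a unique solution for
every $b\in H^+(B)$. The strict inequality cannot be replaced by a non-strict one.
\end{cor}
\begin{proof}
Put $\varepsilon=\|\mathbb E[X^2(y^2+X^2)^{-1}]\|$. Then $-\Im G_X(iy)\ge(1-\varepsilon)/y$, so
$\|G_X(iy)^{-1}\|\le y/(1-\varepsilon)$. Hence
$$
\Im h(iy)\le(\|\rho(1)\|-1)\frac{\varepsilon y}{1-\varepsilon}<y,
$$
and Theorem \ref{sub} applies.

For the last assertion, take $M=\ell^\infty(\mathbb N\times\{+,-\})$ and $B=\ell^\infty(\mathbb N)$. Let $\mathbb E$ average over the two signs,
and let $X(k,\pm)=k\pm\sqrt{k^2+1}$. Then $\Im G_X<0$, because the values $X(k,-)$ are bounded. Moreover,
$\mathbb E[X^2(1+X^2)^{-1}]=\frac12$, and $h_X$ is the function of Example \ref{counter}.
So for $\rho=2\,{\rm Id}_B$ and $y=1$ equality holds, and there is no solution at $b=i$.
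\end{proof}

Corollary \ref{powers} concerns the subordination function only. We do not construct an unbounded operator which realizes the convolution power.

\end{document}
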